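\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Single-cusped hyperbolic $4$-manifolds from two $24$-cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\selectlanguage{french}
\begin{abstract}
\noindent Kolpakov et Slavich ont montr\'e que le $3$-tore et le fibr\'e en cercles plat et orientable sur la bouteille de Klein sont chacun la section de l'unique cusp d'une $4$-vari\'et\'e hyperbolique orientable de caract\'eristique d'Euler $2$. Nous en donnons une preuve courte, en recollant deux $24$-cellules id\'eales par des permutations sign\'ees des coordonn\'ees.
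\end{abstract}

\selectlanguage{english}
\begin{abstract}
\noindent Kolpakov and Slavich showed that the $3$-torus and the orientable flat circle bundle over the Klein bottle each occur as the section of the only cusp of an orientable hyperbolic $4$-manifold with Euler characteristic $2$. We give a short proof. Two ideal $24$-cells are glued by signed permutations of the coordinates, and in each case a six-line computation yields both the number of cusps and their shape.
\end{abstract}

\section{Introduction}

Every end of a complete hyperbolic $n$-manifold of finite volume is a \emph{cusp}, whose section is a closed flat $(n-1)$-manifold. Manifolds with exactly one cusp are plentiful for $n=3$ and much harder to find for $n=4$. Long and Reid \cite{LR} showed that two of the six orientable flat $3$-manifolds never occur as the cusp section of an orientable single-cusped hyperbolic $4$-manifold. The first single-cusped examples are due to Kolpakov and Martelli \cite{KM}, and the smallest of them has Euler characteristic $\chi=4$. Slavich \cite{S} lowered this to $\chi=2$ at the cost of orientability. Kolpakov and Slavich \cite{KS} then obtained the following two results, of which we give a new proof.

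\begin{teo}\label{teo:nontoric}
Some orientable, complete, finite-volume hyperbolic $4$-manifold $\calX$ with $\chi(\calX)=2$ has exactly one cusp, with section the orientable flat circle bundle over the Klein bottle.
\end{teo}

\begin{teo}\label{teo:toric}
Some orientable, complete, finite-volume hyperbolic $4$-manifold $\calY$ with $\chi(\calY)=2$ has exactly one cusp, with section a $3$-torus.
\end{teo}

The argument in \cite{KS} uses colourings to assemble $32$ copies of the Potyaga\u{\i}lo--Vinberg polytope into a manifold with ten cusps. It analyses the cusps, hyper-surfaces and symmetries of that manifold, and then performs two mutations. We know of no other earlier proof of Theorem~\ref{teo:nontoric}. Theorem~\ref{teo:toric} also follows from later work of Ratcliffe and Tschantz \cite{RT2}. Their computer enumeration of side-pairings of the $24$-cell produced four non-orientable single-cusped manifolds with $\chi=1$, whose orientable double covers have one toric cusp.

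Our proof takes from the literature only the basic geometry of the ideal $24$-cell and the Gauss--Bonnet formula. Each glueing map is a one-line formula, and the two manifolds differ in just one of these maps.

The closest earlier construction is that of Slavich \cite[Section 4]{S}, which builds on \cite{KM}, and we follow its plan. One glues two of the three colour classes of facets of two $24$-cells, by the identity and by the antipodal map, and then pairs the boundary components of the resulting block so that its twelve cusps form one cycle. Slavich applies the antipodal map within each $24$-cell, which makes his block non-orientable. We apply it from one $24$-cell to the other. The second new ingredient is a choice of boundary pairings for which the cycle consists of the same six steps performed twice, so that the monodromy is the square of a simple map. The idea of computing the monodromy by composing globally defined isometries is taken from \cite{KS}.

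Section~\ref{section:block} describes the block and its cusps. In Section~\ref{section:pairings} we close it up in two ways and prove the theorems.

\section{A block made of two $24$-cells}\label{section:block}

In this section we build an oriented hyperbolic manifold with totally geodesic boundary, from which both $\calX$ and $\calY$ will be obtained.

\subsection{The ideal $24$-cell}

The following facts are standard; see \cite[Sections 1 and 2]{KM} and \cite{RT1}. The regular $24$-cell
\[
\{x\in\mathbb{R}^4 \,:\, |x_i|\leq 1 \text{ for all } i,\quad |x_1|+|x_2|+|x_3|+|x_4|\leq 2\}
\]
has the $24$ vertices $\pm e_i\pm e_j$, $i<j$. Remove them, and regard the open ball of radius $\sqrt2$ as the Klein model of $\mathbb{H}^4$. The result is a right-angled ideal polytope $\calC$ of volume $4\pi^2/3$, on which signed permutations of the coordinates act isometrically.

The eight facets $x_i=\pm1$ are called \emph{green}. The sixteen facets $\pm x_1\pm x_2\pm x_3\pm x_4=2$ are called \emph{red} if the number of minus signs is even, and \emph{blue} if it is odd. Thus permutations of the coordinates preserve all colours, while changing the sign of one coordinate exchanges red and blue. Distinct facets of the same colour are disjoint in $\mathbb{H}^4$.

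Fix small horospherical sections at the vertices, invariant under the symmetries of $\calC$. They are Euclidean cubes with one pair of opposite faces of each colour, and we rescale them to have side~$1$.

\subsection{Defining the block}

Take two copies $\calC\times\{\pm1\}$ of $\calC$, and orient $\calC\times\{\e\}$ by $\e$ times the standard orientation. The commuting involutions
\[
\rho(x,\e)=(x,-\e),\qquad \beta(x,\e)=(-x,-\e),\qquad \sigma(x,\e)=\rho\beta(x,\e)=(-x,\e)
\]
preserve the colours, and none of them fixes a point of a facet. The \emph{block} $\calB$ is the quotient of $\calC\times\{\pm1\}$ by
\[
P\sim\rho(P)\quad\text{for $P$ in a red facet},\qquad\qquad P\sim\beta(P)\quad\text{for $P$ in a blue facet}.
\]
The three involutions descend to $\calB$. For $i=1,\dots,4$, let $\calN_i\subset\calB$ be the subset where $|x_i|=1$.

\begin{prop}\label{prop:block}
The block $\calB$ is a connected, oriented, complete hyperbolic $4$-manifold of volume $8\pi^2/3$, with totally geodesic boundary $\calN_1\sqcup\calN_2\sqcup\calN_3\sqcup\calN_4$.
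\end{prop}

\begin{proof}
Consider first a point lying on no green facet. If it lies on just one facet, two half-balls are glued to form a ball. If it lies on a red and a blue facet, four right-angled wedges are glued cyclically by $\rho,\beta,\rho,\beta$. They form a ball, because $(\beta\rho)^2=\mathrm{id}$. At a point of a green facet, the same local pictures are cut in half by a hyperplane orthogonal to the red and blue facets there. Hence $\calB$ is a hyperbolic manifold whose boundary is totally geodesic and consists of the green facets. The $\calN_i$ are disjoint, because the green facets are disjoint and the identifications preserve each $|x_i|$.

The maps $\rho$ and $\beta$ exchange the two copies and reverse the orientation, so $\calB$ is connected and oriented. They match up the horospherical cubes, so $\calB$ is complete.
\end{proof}

\subsection{The cusps of the block}

For $i<j$, let $S_{ij}^{+}\subset\calB$ be the union of the four cubes at the vertices $\pm(e_i+e_j)$ of the two copies. Define $S_{ij}^{-}$ in the same way from $\pm(e_i-e_j)$. We call these twelve sets the \emph{pieces}, and we call $ij$ the \emph{type} of $S_{ij}^{\pm}$. Let $T$ be the flat torus $\mathbb{R}^2/(2\mathbb{Z})^2$.

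\begin{prop}\label{prop:pieces}
The pieces are the cusp sections of $\calB$. A piece of type $ij$ is isometric to $T\times[0,1]$, with one boundary torus in $\calN_i$ and the other in $\calN_j$, and $\sigma$ acts on it by $(s,t,r)\mapsto(-s,-t,r)$.
\end{prop}

\begin{proof}
If $Q$ is one cube of a piece, the others are $\rho Q$, $\beta Q$ and $\sigma Q$, and these four are glued only to each other. Choose coordinates $(s,t,r)\in[0,1]^3$ on $Q$ in which the red faces are $s=0,1$ and the blue faces are $t=0,1$. The green faces $r=0,1$ lie one in $\calN_i$ and one in $\calN_j$.

If $P\in Q$ has coordinates $(s,t,r)$, give $\rho(P)$, $\beta(P)$ and $\sigma(P)$ the coordinates $(-s,t,r)$, $(s,-t,r)$ and $(-s,-t,r)$. The identifications along $s=0$ and $t=0$ assemble the four cubes into $[-1,1]^2\times[0,1]$. The remaining ones glue $s=1$ to $s=-1$ and $t=1$ to $t=-1$ by translations.
\end{proof}

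\section{Pairing the boundary components}\label{section:pairings}

We now close up $\calB$ by means of the following three isometries of $\calC\times\{\pm1\}$, listed with their inverses:
\begin{align*}
f(x,\e)&=\big((x_3,x_1,x_2,x_4),\,-\e\big), & f^{-1}(x,\e)&=\big((x_2,x_3,x_1,x_4),\,-\e\big),\\
h(x,\e)&=\big((x_4,x_1,x_2,x_3),\,\e\big), & h^{-1}(x,\e)&=\big((x_2,x_3,x_4,x_1),\,\e\big),\\
g(x,\e)&=\big(\e\,(x_4,-x_2,x_1,x_3),\,\e\big), & g^{-1}(x,\e)&=\big(\e\,(x_3,-x_2,x_4,x_1),\,\e\big).
\end{align*}

\begin{lemma}\label{lemma:maps}
The maps $f$, $h$, $g$ induce orientation-reversing isometries of $\calB$ that permute the pieces. Moreover, $f(\calN_1)=h(\calN_1)=\calN_2$ and $g(\calN_3)=\calN_4$.
\end{lemma}

\begin{proof}
The maps $f$ and $h$ preserve the colours and commute with $\rho$ and $\beta$. The map $g$ exchanges red and blue. Writing $g(x,\e)=(\e Gx,\e)$, we find
\[
g\rho(x,\e)=(-\e Gx,-\e)=\beta g(x,\e),\qquad g\beta(x,\e)=(\e Gx,-\e)=\rho g(x,\e).
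\]
So all three maps respect the identifications. They reverse the orientation, since $f$ has determinant $1$ and exchanges the copies, while $h$ and $g$ have determinant $-1$ and preserve each copy. The other claims are clear from the formulas.
\end{proof}

Let $\varphi$ be either $f$ or $h$. Glue $\calN_1$ to $\calN_2$ by $\varphi$, and $\calN_3$ to $\calN_4$ by $g$. Call the result $\calX$ if $\varphi=f$, and $\calY$ if $\varphi=h$. By Proposition~\ref{prop:block} and Lemma~\ref{lemma:maps}, both are connected, orientable, complete hyperbolic manifolds without boundary, of volume $8\pi^2/3$. The Gauss--Bonnet formula $\mathrm{Vol}=\frac{4\pi^2}{3}\chi$, valid for all complete finite-volume hyperbolic $4$-manifolds (see \cite{RT1}), gives $\chi(\calX)=\chi(\calY)=2$. It remains to determine the cusps.

The pieces are glued end to end in cycles, and each cycle is the section of one cusp. We follow a cycle by this rule:
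\begin{quote}
On leaving a piece $S$ through $\calN_1$, $\calN_2$, $\calN_3$ or $\calN_4$, apply $\gamma=\varphi$, $\varphi^{-1}$, $g$ or $g^{-1}$, and enter the piece $\gamma(S)$ through $\calN_2$, $\calN_1$, $\calN_4$ or $\calN_3$, respectively. Then leave $\gamma(S)$ through its other end.
\end{quote}
Since $\gamma$ is an isometry on the whole of $S\cong T\times[0,1]$, it sends each segment $\ell=\{\mathrm{pt}\}\times[0,1]$ to a segment of the same kind, and $\gamma(\ell)$ is the continuation of $\ell$ across the glueing. Hence a cycle is a $T$-bundle over the circle, whose monodromy is the map induced on $T$ by the composition of the successive maps $\gamma$.

\subsection{The manifold with a non-toric cusp}

The following proposition completes the proof of Theorem~\ref{teo:nontoric}.

\begin{prop}\label{prop:X}
The manifold $\calX$ has one cusp. Its section is the mapping torus of $-\mathrm{id}\colon T\to T$, which is the orientable flat circle bundle over the Klein bottle.
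\end{prop}

\begin{proof}
Start in either piece of type $34$ and leave through $\calN_3$. The table records the first six steps, with the successive images of a general point $\big((p,q,u,v),\e\big)$. The vertices of type $34$ have $p=q=0$ and $|u|=|v|=1$, so the positions of $u$ and $v$ give the type of each new piece.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\text{exit}&\text{map}&\text{image}&\text{new type}&\text{entry}\\ \hline
\calN_3 & g      & \big(\e(v,-q,p,u),\ \e\big)   & 14 & \calN_4\\
\calN_1 & f      & \big(\e(p,v,-q,u),\ -\e\big)  & 24 & \calN_2\\
\calN_4 & g^{-1} & \big((q,v,-u,-p),\ -\e\big)   & 23 & \calN_3\\
\calN_2 & f^{-1} & \big((v,-u,q,-p),\ \e\big)    & 12 & \calN_1\\
\calN_2 & f^{-1} & \big((-u,q,v,-p),\ -\e\big)   & 13 & \calN_1\\
\calN_3 & g      & \big(\e(p,q,u,-v),\ -\e\big)  & 34 & \calN_4
\end{array}
\]
Let $\psi$ be the composition of the six maps, given by the last row. It changes the sign of $uv$, so it exchanges $S_{34}^+$ and $S_{34}^-$.

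Starting from $S_{34}^+$, we therefore enter one piece of each of the six types and arrive in $S_{34}^-$, about to leave through $\calN_3$. The same six maps are now applied again. As they permute the pieces, this time we enter the other piece of each type, and we return to $S_{34}^+$. Thus all twelve pieces lie in one cycle, with monodromy induced by $\psi^2$.

We have $\psi(x,\e)=(\e Dx,-\e)$ with $D=\mathrm{diag}(1,1,1,-1)$, and so
\[
\psi^2(x,\e)=(-\e^2D^2x,\,\e)=(-x,\e)=\sigma(x,\e).
\]
By Proposition~\ref{prop:pieces}, the monodromy is $(s,t)\mapsto(-s,-t)$. Its mapping torus is flat and orientable. Forgetting $s$ makes it a circle bundle over the mapping torus of $t\mapsto-t$, which is the Klein bottle.
\end{proof}

\subsection{The manifold with a toric cusp}

Replacing $f$ by $h$ gives Theorem~\ref{teo:toric}.

\begin{prop}\label{prop:Y}
The manifold $\calY$ has one cusp, and its section is a $3$-torus.
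\end{prop}

\begin{proof}
With the same starting point, the six steps are now as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\text{exit}&\text{map}&\text{image}&\text{new type}&\text{entry}\\ \hline
\calN_3 & g      & \big(\e(v,-q,p,u),\ \e\big)   & 14 & \calN_4\\
\calN_1 & h      & \big(\e(u,v,-q,p),\ \e\big)   & 12 & \calN_2\\
\calN_1 & h      & \big(\e(p,u,v,-q),\ \e\big)   & 23 & \calN_2\\
\calN_3 & g      & \big((-q,-u,p,v),\ \e\big)    & 24 & \calN_4\\
\calN_2 & h^{-1} & \big((-u,p,v,-q),\ \e\big)    & 13 & \calN_1\\
\calN_3 & g      & \big(\e(-q,-p,-u,v),\ \e\big) & 34 & \calN_4
\end{array}
\]
Again all six types occur, and the composition $\psi$ changes the sign of $uv$. As in Proposition~\ref{prop:X}, the twelve pieces form one cycle, with monodromy induced by $\psi^2$. This time $\psi(x,\e)=(\e Ex,\e)$, where $E(p,q,u,v)=(-q,-p,-u,v)$ is an involution. Hence $\psi^2=\mathrm{id}$, and the cusp section is $T\times\mathbb{S}^1$.
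\end{proof}

\begin{rem}
The choice of maps has a three-dimensional origin. Without the signs, $f$ and $g$ are the permutations $(1\,2\,3)$ and $(1\,3\,4)$. These are the face pairings of the tetrahedron in Gieseking's manifold, which place all six edges $ij$ in one cycle. The minus sign in $g$ turns this cycle of six types into a cycle of twelve pieces.
\end{rem}

\end{document}
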